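\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\opt}{\mathrm{OPT}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Linear-time approximation schemes for planar three-connected spanning subgraphs by separators and exhaustive search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zheng's theorem that the minimum three-edge connected and three-vertex connected spanning subgraph problems have linear-time approximation schemes in planar graphs. The algorithm cuts the graph into pieces of constant size, solves each piece by exhaustive search, and returns the union. One argument covers both problems. It uses no layering, planar duality, contraction or dynamic programming.
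\end{abstract}

\section{Introduction}

In the {\em minimum $k$-edge connected spanning subgraph problem} ($k$-ECSS), we must keep as few edges of an undirected graph $G$ as possible while leaving it $k$-edge connected. The {\em minimum $k$-vertex connected spanning subgraph problem} ($k$-VCSS) is the same problem for vertex connectivity. In general graphs both have constant-factor approximations; see for example Cheriyan and Thurimella~\cite{CT00}.

A {\em polynomial-time approximation scheme} (PTAS) achieves ratio $1+\epsilon$ in polynomial time for each fixed $\epsilon>0$. Unless P $=$ NP, general graphs admit none, already for $k=2$~\cite{CL99}. For planar graphs, Czumaj et al.~\cite{CGSZ04} gave PTASes for 2-ECSS and 2-VCSS, and Berger and Grigni~\cite{BG07} obtained linear time for 2-ECSS. Zheng~\cite{Zheng17} gave linear-time PTASes for 3-ECSS and 3-VCSS. Recently Neuwohner, Traub and Zenklusen~\cite{NTZ25} found a cleaner decomposition, which handles every fixed $k$ and edge costs of bounded ratio. Theirs is the simplest earlier proof of Zheng's results that we know.

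We reprove Zheng's two theorems by more elementary means. We do not treat larger $k$.

\begin{theorem}\label{thm:EC}
For every fixed $\epsilon>0$, 3-ECSS in planar graphs has a linear-time $(1+\epsilon)$-approximation algorithm. Parallel edges are allowed.
\end{theorem}

\begin{theorem}\label{thm:VC}
For every fixed $\epsilon>0$, 3-VCSS in planar graphs has a linear-time $(1+\epsilon)$-approximation algorithm.
\end{theorem}

As in~\cite{Zheng17}, we assume that $\epsilon<1$ and that $G$ itself is feasible. We discard loops, and between any two vertices we keep at most three edges for 3-ECSS and at most one for 3-VCSS. This takes linear time and preserves the optimum. Afterwards our algorithm, which is deterministic, takes $2^{O(1/\epsilon^2)}n$ time, where $n=|V(G)|$. The bound in~\cite{Zheng17} is doubly exponential in $1/\epsilon^2$.

\subsection{The approach}

Both earlier proofs~\cite{Zheng17,NTZ25} build on Baker's technique~\cite{Baker94}. They cover the embedded graph by overlapping rings, buy the edges in the overlaps, and contract what lies outside each ring. They use the embedding to show that the contracted graphs have bounded width and that their solutions fit together. Finally they need a dynamic program for connectivity problems on graphs of bounded width, which is developed in~\cite{Zheng17} and taken from Chalermsook et al.~\cite{CDELV18} in~\cite{NTZ25}.

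We follow instead the older method that Lipton and Tarjan~\cite{LT80} used for independent set.
\begin{description}
\item[Slicing Step.] Partition the edges into {\em slices} of constant size that share few vertices.
\item[Search Step.] In each slice, find a smallest {\em valid} subgraph by trying all subgraphs.
\item[Combining Step.] Return the union of these subgraphs.
\end{description}

What makes the method work here is the definition of a valid subgraph. The obvious requirement is that $G$ stay feasible when this one slice is replaced by the subgraph. That is not enough, since two slices may each rely on edges that the other discards. So we give every potential cut, that is, every set of at most two edges or vertices, at most one {\em owner} among the slices. When the set is deleted, each slice other than the owner must still connect everything that it could connect with all its edges. The owner may then rely on the rest of $G$, and the union is feasible (Lemma~\ref{lem:union}).

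This second requirement is cheap. Inside a slice, an optimal solution can be made to satisfy it with 16 extra edges per shared vertex (Lemmas~\ref{lem:augment} and~\ref{lem:size}). Neither of these arguments uses planarity.

The subgraphs of a slice can clearly be tested in polynomial time, so this already gives a PTAS. In Section~\ref{sec:search} we test all slices together and obtain the following bound.

\begin{theorem}\label{thm:search}
If every slice has at most $r$ vertices, then smallest valid subgraphs of all slices can be found in $2^{O(r)}n$ total time.
\end{theorem}

Two further ideas come from earlier work. Replacing a piece of a graph by a smaller one with the same connectivity is the idea of certificates, as in the separator-based sparsification of Eppstein et al.~\cite{EGIS96}. Handling all small vertex cuts at once through a random vertex set, as we do in the proof of Lemma~\ref{lem:augment}, is familiar from network design~\cite{CK12} and fault-tolerant spanners~\cite{DK11,BP19}.

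\section{Preliminaries}\label{sec:prelim}

An {\em element} is an edge of $G$ in the case of 3-ECSS, and a vertex of $G$ in the case of 3-VCSS. A {\em failure} is a set of at most two elements. For a subgraph $F$ of $G$, we write $|F|$ for its number of edges, and $F-Z$ for the graph left after deleting those members of $Z$ that lie in $F$. For both problems, when $n\ge4$, a spanning subgraph $S$ of $G$ is feasible exactly when $S-Z$ is connected for every failure $Z$. We fix an optimal solution $\opt$. Its degrees are at least three, so $|\opt|\ge n$.

Let $c(A)$ be the number of components of a graph $A$. For graphs $A$ and $B$ on the same vertex set, we write $A\sim B$ if their components have the same vertex sets.

\begin{observation}\label{obs:replace}
If $A\sim B$, then $A\cup C\sim B\cup C$ for every graph $C$.
\end{observation}

A {\em division} of $G$ is a partition of its edges into nonempty connected subgraphs $H_1,\dots,H_p$, called {\em slices}. The {\em terminals} of $H_i$ are those of its vertices that also lie in another slice. They form the set $T_i$. We need the standard $r$-divisions of Frederickson~\cite{Frederickson87}, which come from applying the planar separator theorem recursively and were first computed in linear time by Goodrich~\cite{Goodrich95}.

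\begin{lemma}[{\cite{Goodrich95}; \cite[Theorem 1]{KMS13}}]\label{lem:division}
There is a constant $\gamma\ge1$ such that, for $\gamma\le r<n$, one can find in $O(n)$ time a division of $G$ in which every slice has at most $r$ vertices and $\sum_i|T_i|\le\gamma n/\sqrt r$.
\end{lemma}

The theorem in~\cite{KMS13} covers the edges of a triangulation by $O(n/r)$ regions, each with at most $r$ vertices, of which $O(\sqrt r)$ are shared. To get the form above, apply it to a triangulation of the simple graph underlying $G$, assign each edge of $G$ to one region containing its copy, and split the resulting subgraphs into components. This increases neither the sizes nor the total number of terminals.

We say that a slice {\em owns} a failure $Z$ if $Z$ consists of two elements of the slice, at least one of which lies in no other slice.

\begin{observation}\label{obs:owner}
Every failure has at most one owner.
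\end{observation}

\begin{definition}
Let $F$ be a spanning subgraph of $H_i$, and let $G_i(F)=F\cup\bigcup_{j\ne i}H_j$. We call $F$ {\em faithful} if $F-Z\sim H_i-Z$ for every failure $Z$ that $H_i$ does not own. We call $F$ {\em valid} if it is faithful and $G_i(F)$ is feasible.
\end{definition}

The slice $H_i$ itself is valid. If $H_i$ does not own $Z$, then the part of $Z$ in $H_i$ is empty, a single element, or a pair of terminals. Hence $F$ is faithful if and only if
\begin{enumerate}
\item[(F1)] $F-Z\sim H_i-Z$ for every failure $Z\subseteq T_i$, and
\item[(F2)] $F-z\sim H_i-z$ for every element $z$ of $H_i$.
\end{enumerate}
For 3-ECSS the only failure in (F1) is the empty one, so (F1) just says that $F$ is connected.

\section{PTAS for 3-ECSS and 3-VCSS}\label{sec:ptas}

We first bound the size of a smallest valid subgraph, and then show that valid subgraphs combine into a feasible solution.

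\begin{lemma}\label{lem:augment}
Let $H$ be a slice with terminal set $T$, and let $t=|T|$. Let $F$ be a spanning subgraph of $H$ such that
\begin{equation}
\text{for every failure $Z$, every component of $F-Z$ contains a terminal.}\tag{$*$}
\end{equation}
Then $F$ can be made faithful by adding at most $16t$ edges of $H$.
\end{lemma}

\begin{proof}
Adding edges of $H$ to $F$ preserves $(*)$ and every relation $F-Z\sim H-Z$ that already holds. We obtain (F1) and then (F2), each with at most $8t$ edges.

\medskip\noindent{\bf Condition (F1).}
Let $W\subseteq T$ contain each terminal independently with probability $1/2$. Let $\Phi$ be the expected number of components of $F-W$ that contain a terminal. Then $0\le\Phi\le t/2$. For each fixed $W$, adding an edge to $F$ does not increase the number of such components.

Suppose that (F1) fails for $Z$. Then some edge $uv$ of $H-Z$ joins two components of $F-Z$. By $(*)$, there are paths in $F-Z$ from $u$ to a terminal $a$ and from $v$ to a terminal $b$. Stopping each path at its first terminal, we may assume that they contain no other terminals. With probability at least $1/16$ we have $Z\subseteq W$ and $a,b\notin W$. In this event both paths survive in $F-W$ and lie in different components, which $uv$ joins. So adding $uv$ to $F$ lowers $\Phi$ by at least $1/16$. After at most $8t$ such additions, (F1) holds. In particular, $F$ is now connected.

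\medskip\noindent{\bf Condition (F2).}
Call an element $z$ {\em critical} if $F-z$ is disconnected. Only a critical element $z$ can violate (F2), and adding at most $c(F-z)-1$ edges of $H-z$ repairs it. So it suffices to show that
\begin{equation}\label{eq:critical}
\sum_{z\text{ critical}}\bigl(c(F-z)-1\bigr)\le 8t.
\end{equation}

Let $K$ be a minimal subtree of $F$ containing $T$. Its leaves are terminals, so it has fewer than $t$ vertices of degree at least three. These vertices and the terminals divide $K$ into fewer than $2t$ paths, which we call {\em segments}. By $(*)$, every component of $F-z$ contains a component of $K-z$. Hence every critical element $z$ lies on a segment, and
\[
c(F-z)-1\;\le\;c(K-z)-1\;\le\;\text{the number of segments containing $z$}.
\]
Thus (\ref{eq:critical}) follows if every segment contains at most four critical elements.

Suppose that a segment contains five, and let $x$ and $y$ be the second and fourth in order along it. Neither is an end vertex of the segment, and some vertex $v$ lies strictly between them. The forest $K-x$ has exactly two components. They lie in different components of $F-x$, because $F-x$ is disconnected and each of its components contains one of them. So vertices of $K$ that are separated in $K-x$ are also separated in $F-x$. The same holds for $y$. But the path in $K$ from $v$ to any terminal passes through $x$ or $y$. Therefore $v$ reaches no terminal in $F-\{x,y\}$, contradicting $(*)$.
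\end{proof}

\begin{lemma}\label{lem:size}
If $H_i$ has fewer than $n-2$ vertices, then it has a valid subgraph with at most $|\opt\cap H_i|+16|T_i|$ edges.
\end{lemma}

\begin{proof}
Let $F=\opt\cap H_i$, a spanning subgraph of $H_i$, and let $Z$ be a failure. All edges of $G$ at a non-terminal vertex of $H_i$ belong to $H_i$. So a component of $F-Z$ without terminals would be a component of $\opt-Z$. This is impossible, since $\opt-Z$ is connected and has at least $n-2$ vertices. Thus $F$ satisfies $(*)$, and Lemma~\ref{lem:augment} extends it to a faithful subgraph $F'$ of the required size. The graph $G_i(F')$ contains $\opt$, so $F'$ is valid.
\end{proof}

\begin{lemma}\label{lem:union}
Let $F_j$ be a faithful subgraph of $H_j$ for each $j$, and let $S=\bigcup_jF_j$. Let $Z$ be a failure, and let $H_i$ be its owner, or any slice if it has no owner. Then $S-Z\sim G_i(F_i)-Z$. Consequently, if every $F_j$ is valid, then $S$ is feasible.
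\end{lemma}

\begin{proof}
By Observation~\ref{obs:owner}, no slice $H_j$ with $j\ne i$ owns $Z$, so $F_j-Z\sim H_j-Z$ for all $j\neq i$. Replace $F_j-Z$ by $H_j-Z$ for one such $j$ after another. This turns $S-Z$ into $G_i(F_i)-Z$, and by Observation~\ref{obs:replace} the components never change. If $F_i$ is valid, the latter graph is connected.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:EC} and~\ref{thm:VC}]
Let $r=\lceil(16\gamma/\epsilon)^2\rceil$. If $n\le r+2$, we solve the problem exactly by exhaustive search in $2^{O(r)}$ time. Otherwise we compute the division of Lemma~\ref{lem:division}, find a smallest valid subgraph $F_i$ of each slice $H_i$, and return $S=\bigcup_iF_i$. By Lemma~\ref{lem:union}, $S$ is feasible. The slices are edge-disjoint, so Lemma~\ref{lem:size} gives
\[
|S|\;\le\;\sum_i\bigl(|\opt\cap H_i|+16|T_i|\bigr)\;\le\;|\opt|+\frac{16\gamma n}{\sqrt r}\;\le\;|\opt|+\epsilon n\;\le\;(1+\epsilon)|\opt|.
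\]
By Lemma~\ref{lem:division} and Theorem~\ref{thm:search}, the running time is $2^{O(r)}n=2^{O(1/\epsilon^2)}n$.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:augment}--\ref{lem:union} hold in all graphs. So the same algorithm is a PTAS in every class where divisions as in Lemma~\ref{lem:division} can be found in polynomial time. By the separator theorem of Alon, Seymour and Thomas~\cite{AST90}, this includes the graphs excluding any fixed minor.
\end{remark}

\section{Exhaustive Search in Linear Time}\label{sec:search}

This section proves Theorem~\ref{thm:search}. Faithfulness can be checked inside a slice, but testing $G_i(F)$ separately for each slice would take quadratic time in total. The next lemma lets us test one candidate from every slice in a single graph. We say that a failure $Z$ {\em separates} $u$ and $v$ in $S$ if they are vertices of different components of $S-Z$.

\begin{lemma}\label{lem:test}
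Let $F_j$ be a faithful subgraph of $H_j$ for each $j$, and let $S=\bigcup_jF_j$. Then $F_i$ is valid if and only if, for every edge $uv\in E(H_i)\setminus E(F_i)$, no failure separates $u$ and $v$ in $S$.
\end{lemma}

\begin{proof}
Suppose that $Z$ separates the ends of such an edge $uv$ in $S$. This edge is not in $S$, so we may assume that it is not in $Z$. Then $u$ and $v$ are connected in $H_i-Z$ but not in $F_i-Z$. Since $F_i$ is faithful, $H_i$ owns $Z$. By Lemma~\ref{lem:union}, $G_i(F_i)-Z$ is disconnected, so $F_i$ is not valid.

Conversely, suppose that $G_i(F_i)-Z$ is disconnected for some failure $Z$. Since $G-Z$ is connected, some edge $uv\in E(H_i)\setminus E(F_i)$ joins two components of $G_i(F_i)-Z$. As $S\subseteq G_i(F_i)$, the failure $Z$ separates $u$ and $v$ in $S$.
\end{proof}

By Menger's theorem, the condition on $uv$ says that $S$ has three $u$-to-$v$ paths that are edge-disjoint (for 3-ECSS) or internally vertex-disjoint (for 3-VCSS). In the second case we use that $G$ is simple, so that $u$ and $v$ are not adjacent in $S$. These questions are answered by the classical algorithms for three-edge connected components~\cite{NI92} and triconnected components~\cite{DT96}.

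\begin{lemma}[\cite{NI92,DT96}]\label{lem:query}
After linear-time preprocessing of a multigraph, one can decide in constant time whether two given vertices are joined by three edge-disjoint paths. The same holds for three internally vertex-disjoint paths in a simple graph.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
By planarity and the bound on parallel edges, there are at most $9n$ slices, and each has at most $9r$ edges. For every slice we list its faithful subgraphs by checking (F1) and (F2) for each of its at most $2^{9r}$ spanning subgraphs. This takes $2^{O(r)}n$ time.

We then run $2^{9r}$ rounds. In round $\ell$, let $F_i$ be the $\ell$th subgraph on the list of $H_i$, or $H_i$ itself if the list is shorter than that. We preprocess $S=\bigcup_iF_i$ by Lemma~\ref{lem:query} and query the ends of every edge of $G$ that is not in $S$. By Lemma~\ref{lem:test}, this tells us in $O(n)$ time which of the $F_i$ are valid. After the last round we know all valid subgraphs of every slice, and we keep a smallest one for each.
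\end{proof}

\end{document}
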